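\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}
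\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Wti}{\tilde{W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\noindent{\LARGE\bf Warped quantum field theories on curved spacetimes: existence and local observables\par}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract}.
We give a necessary and sufficient condition for warped convolutions along wedge-preserving Killing flows to produce a covariant, wedge-local net on a globally hyperbolic spacetime. This extends the deformation theorem of Dappiaggi, Lechner and Morfa-Morales, and also corrects it: on the cosmological spacetimes of their class, it holds exactly when the isometry group is unimodular and has no subgroup of Bianchi class B. We then decide their conjecture that the deformed theories have no local observables. For the Dirac field it is true in every covariant representation if the edges of the wedges are non-compact, and false if they are compact. The method is model-independent. It also shows that the Grosse--Lechner model, and every non-zero Buchholz--Lechner--Summers deformation of a local vacuum theory, has trivial double cone and spacelike cone algebras in all dimensions $d\geq3$.\par}

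\section{Introduction}

Warped convolution turns a given quantum field theory into a family of new ones on the same Hilbert space. It grew out of a model of Grosse and Lechner \cite{GL07} and was developed by Buchholz, Lechner and Summers \cite{BS08,BLS11}, who related it to Rieffel's deformation of $C^*$-algebras \cite{Rie93}; see \cite{Lec15} for a review. Given a unitary representation $U$ of $\Rl^n$ and a skew matrix $Q$, one replaces a smooth operator $A$ by the oscillatory integral
\begin{align}\label{warp}
 A_Q=(2\pi)^{-n}\int dx\,dy\,e^{-ixy}\,U(Qx)AU(y-Qx)\,.
\end{align}
On Minkowski space the resulting theories are Poincar\'e covariant and localized in wedges. They scatter non-trivially, and can be asymptotically complete \cite{DD21}.

Dappiaggi, Lechner and Morfa-Morales \cite{DLM11} carried the construction over to {\em admissible} spacetimes, which have two commuting spacelike Killing fields and a suitable product topology. Their main result \cite[Thm.~3.4]{DLM11} asserts that on each such spacetime the warped wedge algebras form an isotonous, covariant, twisted local net.\footnote{Statement numbers in \cite{DLM11} and \cite{BLS11} refer to the arXiv versions.} Later work treats de Sitter space with the help of an internal symmetry \cite{Mor11}, and fields on axisymmetric Killing horizons \cite{DMV26}. The present paper answers two questions about the curved construction: when does it work, and does it leave any local observables?

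Concerning the first question, we show on an arbitrary globally hyperbolic spacetime that a simple {\em coherence} condition on the deformation parameters suffices. For the Dirac field and similar theories it is also necessary, in every representation (Theorem \ref{thm:net}). Sufficiency follows the argument of \cite{DLM11} and covers many non-admissible spacetimes. Necessity shows that \cite[Thm.~3.4]{DLM11} needs further hypotheses; it fails, for instance, on the open Friedmann--Robertson--Walker universes. We identify the missing hypotheses exactly, and for cosmological spacetimes we express them in terms of the isometry group alone.

The second question was raised for Minkowski space in \cite{GL07}. In \cite[Sects.~3.1, 4]{DLM11} it is conjectured that the deformed algebra of a bounded region consists of scalars. Triviality on Minkowski space has been quoted as a consequence of \cite{BLS11}, see \cite[Sect.~1.2]{Mor12}. To our knowledge, however, what has been proved is the weaker statement that the reference vector is not cyclic for these algebras \cite[Lemma 4.6]{BLS11}, \cite[Prop.~3.6]{DLM11}. The closest triviality theorem is due to Lechner and Scotford \cite{LS22} and concerns a warped free field on a light ray.

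We prove the conjecture for all admissible spacetimes with non-compact edges, in every covariant representation, under a mild non-commutativity assumption on the undeformed theory. We also prove it for the weak closures in two settings: in Reeh--Schlieder factor states, and, modulo the centre, in every covariant representation on Bianchi I spacetimes (Theorem \ref{thm:local}). It follows that different deformation parameters give inequivalent theories, and the question of \cite{GL07} is answered in dimensions $d\geq3$ (Theorem \ref{thm:minkowski}). The idea of constraining local algebras by weak limits at infinity appears in \cite{BS07,LS22}. The new ingredient here is that the spatial mean of a product $A_QB_R$ is a two-point function evaluated at the operator $(R-Q)P$, where $P$ is the momentum. These means generate translations, with which every local observable must then commute.

Section \ref{sec:geometry} contains the geometry. In Section \ref{sec:qft} we deform nets, compute their local algebras, and discuss models and counterexamples. The questions which remain open are listed in Section \ref{sec:conclusions}.

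\section{Geometric setup}\label{sec:geometry}

We first formulate the geometric data of a deformation, and then determine on which spacetimes they exist.

\subsection{Wedges and coherent warpings}

A spacetime $M$ is a connected, oriented, time-oriented, globally hyperbolic Lorentzian manifold. We write $J(O)=J^+(O)\cup J^-(O)$ and $O'=M\setminus\overline{J(O)}$. For compact $K$, the set $J(K)$ is closed, and it has compact intersection with each spacelike Cauchy surface and with each closed region between two such surfaces \cite[App.~A.5]{BGP07}.

Let $G$ be the group of isometries preserving both orientations, and $\fg$ its Lie algebra of complete Killing fields. Orientation-reversing isometries have to be left out, since a reflection within the edge of a wedge reverses the sign of the deformation. In Definition \ref{def:warping} and Theorem \ref{thm:net}, $G$ may be replaced by any Lie subgroup. We regard a bivector $Q\in\Lambda^2\fg$ as a skew map $\fg^*\to\fg$, with range $\ran Q$.

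\begin{definition}\label{def:warping}
Let $\W$ be a family of non-empty open sets $W=W''$ which is invariant under $G$ and under $W\mapsto W'$. A warping assigns to each $W\in\W$ a bivector $Q_W\in\Lambda^2\fg$ whose range is an Abelian subalgebra with flows leaving $W$ invariant. It is called coherent if, for all $h\in G$ and $W,\Wti\in\W$,
\begin{align}\label{coherent}
 Q_{hW}=h_*Q_W\,,\qquad Q_{W'}=-Q_W\,,\qquad Q_W=Q_{\Wti}\quad\text{whenever }W\subset\Wti\,.
\end{align}
\end{definition}

The main examples come from the spacetimes of \cite[Def.~2.1]{DLM11}. We use that definition in the following explicit form, in which the Killing pairs of \cite{DLM11} are the bases of Killing planes.

\begin{definition}
Let $\dim M=4$. A Killing plane is a two-dimensional Abelian subalgebra $\fa\subset\fg$ for which there is a diffeomorphism $M\cong\Rl\times I\times E$ with the following properties: $I$ is an open interval, $E=\fa/L$ with a discrete subgroup $L$, the flow $\varphi_s$, $s\in\fa$, translates $E$, and the sets $\{t\}\times I\times E$ are spacelike Cauchy surfaces. The spacetime is admissible if it has a Killing plane.
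\end{definition}

Let $t,x$ be the coordinates on $\Rl$ and $I$. The gradient of $t$ is timelike and $\fa$-invariant. Using its flow, we may assume that the lines $\Rl\times\{x\}\times\{e\}$ are timelike.

An {\em edge} is an orbit $\{t_0\}\times\{x_0\}\times E$. Its causal complement has two connected components, the domains of dependence of $\{t=t_0,\ \pm(x-x_0)>0\}$, and each is the causal complement of the other \cite[Lemma 2.4]{DLM11}. We call them the {\em right} and {\em left $\fa$-wedge} at $(t_0,x_0)$. They lie in $\{\pm(x-x_0)>0\}$, and their closures intersect in the edge. On an admissible spacetime, $\W$ is the family of the wedges of all Killing planes.

\begin{lemma}\label{lemma:geometry}
Let $\fa$ be a Killing plane, $K,\tilde K\subset M$ compact, and $\Sigma$ an $\fa$-invariant spacelike Cauchy surface.
\begin{enumerate}
\item For fixed $t_0$, the left wedge at $(t_0,x_0)$ contains $K$ if $x_0$ is close to $\sup I$, and the right wedge does if $x_0$ is close to $\inf I$.
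\item $\varphi_sK\subset\tilde K'$ for all $s$ outside a compact subset of $\fa/L$.
\item Any two right wedges contain a common right wedge. No inclusion holds between a right and a left wedge. Every $\fa$-wedge meets $\Sigma$.
\item A Killing plane which is tangent to the $\fa$-orbits in $\Sigma$ equals $\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) follows from the compactness of $J(K)\cap\{t=t_0\}$, and b) from that of $J(\tilde K)\cap\{|t|\leq T\}$.

c) Let $W$ be the right wedge at $(t_0,x_0)$, and $p$ a point of its edge. For $x_1>x_0$ close to $\sup I$, the left wedge at $(0,x_1)$ contains $p$, hence the whole edge. The right wedge at $(0,x_1)$ is then spacelike to this edge and lies in $\{x>x_0\}$, so it is contained in $W$. This proves the first claim. The second follows from it and its analogue for left wedges, because $W\cap W'=\emptyset$. Finally, the points of $\Sigma$ which are not spacelike to the edge form the orbit of the compact set $J(p)\cap\Sigma$. On this orbit $x$ stays in a compact part of $I$, whereas on $\Sigma$ it takes all values.

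d) Let $\fb$ be such a plane and $\xi_1,\xi_2$ a basis of $\fa$. The orbits are flat, and the translations form the only two-dimensional Abelian subalgebra of $\mathfrak{e}(2)$. Hence each $\eta\in\fb$ equals $c_1\xi_1+c_2\xi_2$ on $\Sigma$, with functions $c_j$ which are constant on orbits. If $\nu$ is normal to the orbits in $\Sigma$, the Killing equation gives $\sum_j\nu(c_j)\langle\xi_j,\xi_k\rangle=0$ for $k=1,2$. So the $c_j$ are constant. A Killing field vanishing on $\Sigma$ is zero, and therefore $\eta\in\fa$.
\end{proof}

We call $(Q_W)$ an {\em edge warping} if each $\ran Q_W$ is a Killing plane of which $W$ is a wedge. These are the deformations considered in \cite{DLM11}.

\begin{proposition}\label{prop:criterion}{\bf (Existence of coherent edge warpings)}\\
An admissible spacetime has a coherent edge warping if and only if the following conditions hold for all Killing planes $\fa,\fb$.
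\begin{itemize}
\item[{\rm(G1)}] If $h\in G$ and $h_*\fa=\fa$, then $|\det(h_*|_\fa)|=1$.
\item[{\rm(G2)}] If an $\fa$-wedge is contained in a $\fb$-wedge, then $\fa=\fb$.
\end{itemize}
Such a warping takes one value $Q_\fa\in\Lambda^2\fa\setminus\{0\}$ on all right $\fa$-wedges, and the value $-Q_\fa$ on all left ones.
\end{proposition}
\begin{proof}
($\Rightarrow$) By Lemma \ref{lemma:geometry} c) and \eqref{coherent}, the warping takes constant values $\pm Q_\fa$ on the right and left $\fa$-wedges. The Killing plane $\ran Q_\fa$ preserves all these wedges, hence their edges, and so it equals $\fa$ by Lemma \ref{lemma:geometry} d). Now (G2) follows from the third condition in \eqref{coherent}. If $h_*\fa=\fa$, then $h$ permutes the $\fa$-wedges, so $h_*Q_\fa=\pm Q_\fa$. This is (G1).

($\Leftarrow$) In each $G$-orbit of Killing planes choose one plane and a pair $\pm\xi_1\wedge\xi_2\neq0$ of bivectors in it. Transport this pair by $G$, which is unambiguous by (G1). By (G2), each wedge $W$ belongs to only one plane. Fix the sign of $Q_W=\xi_1\wedge\xi_2$ by requiring $(u,\xi_1,\xi_2,\nu)$ to be positively oriented, where $u$ is a future timelike normal of the edge and $\nu$ is a normal pointing into $W$. This rule is $G$-covariant, and it gives one sign for all right wedges of a plane and the other sign for all left wedges. The third condition in \eqref{coherent} follows from (G2) and Lemma \ref{lemma:geometry} c).
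\end{proof}

\subsection{Cosmological spacetimes}

We call $M$ {\em cosmological} if it has a splitting $M\cong\Rl\times\Sigma$ into spacelike Cauchy surfaces, each of which is invariant under $G$. Using the gradient flow again, we let $G$ act on the second factor only. The orbits of $G$ in the orthonormal frame bundle are closed embedded copies of $G$ \cite[Thm.~I.3.2]{Kob72}. Hence $G$ is a closed subgroup of the isometry group of $\Sigma=\{0\}\times\Sigma$, and acts properly on $\Sigma$.

A Lie algebra is of {\em Bianchi class B} if it is three-dimensional and not unimodular. Equivalently, it has the form $\fa\rtimes\Rl\eta$ with $\fa\cong\Rl^2$ and $\operatorname{tr}(\ad\eta|_\fa)\neq0$.

\begin{proposition}\label{prop:cosmological}{\bf (Classification)}\\
For an admissible cosmological spacetime, the following are equivalent.
\begin{enumerate}
\item There is a coherent edge warping.
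\item Condition {\rm(G1)} holds.
\item $G$ is unimodular, and $\fg$ has no subalgebra of Bianchi class B.
\end{enumerate}
\end{proposition}
\begin{proof}
The orbits of the identity component $G_0$ in $\Sigma$ are closed and at least two-dimensional. So either all of them are two-dimensional, or $G_0$ is transitive.

In the first case there is only one Killing plane $\fa$, by Lemma \ref{lemma:geometry} d). It is $G$-invariant, and (G2) holds trivially. Restriction to an orbit embeds $\fg$ into $\mathfrak{e}(2)$, with $\fa$ as the translations, so there is no class B subalgebra. Conjugation preserves the eigenvalues of $\ad\eta|_\fa$, and therefore $G$ acts on $\fg/\fa$ by signs. Thus (G1) is equivalent to the unimodularity of $G$, and Proposition \ref{prop:criterion} settles this case. From now on let $G_0$ be transitive.

Suppose that $\fg$ contains a class B algebra $\fa\rtimes\Rl\eta$, with connected group $S$. A basis $\xi_1,\xi_2$ of $\fa$ is linearly independent at some $p\in\Sigma$, since a relation $\xi_2=c\,\xi_1$ on an open set forces $c$ to be locally constant by the Killing equation. The function $\rho=\log|\xi_1\wedge\xi_2|$ is $\fa$-invariant, and $\eta(\rho)$ is a non-zero constant. So $Sp$ is open. Being homogeneous it is complete, and hence $Sp=\Sigma$. As $S$ changes $\rho$ by constants, $|\nabla\rho|$ is constant, and the flow of $\nabla\rho$ gives an $\fa$-equivariant diffeomorphism $\Sigma\cong\Rl\times\rho^{-1}(0)$. The level set is connected, so it is a single $\fa$-orbit. Therefore $\fa$ is a Killing plane and $\exp\eta$ violates (G1). In this situation a), b) and c) all fail.

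Now suppose that there is no class B subalgebra. We claim that $\fg$ is unimodular and that, if there are two different Killing planes, all Killing planes lie in one transitive, three-dimensional, nilpotent subalgebra $\fn$. The isotropy algebra $\fk\subset\mathfrak{so}(3)$ of a point has dimension $0$, $3$ or $1$.

If $\fk=0$, then $\fg$ is unimodular by assumption. Two different Killing planes span $\fg$ and intersect in a central line. The quotient by this line is two-dimensional and unimodular, hence Abelian, and we take $\fn=\fg$.

If $\dim\fk=3$, then $\Sigma$ is complete, non-compact and of constant curvature. So $\fg$ is $\mathfrak{e}(3)$ or $\mathfrak{so}(3,1)$, and the latter contains a class B algebra. In $\mathfrak{e}(3)$, the centralizer of an element which is not a translation is two-dimensional and contains a rotation, which has zeros. Hence all Killing planes lie in the translation algebra $\fn$.

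If $\dim\fk=1$, then $\fg=\fc\oplus\fv$, where $\fc$ is the centralizer of $\fk$ and $\fv=[\fk,\fg]$. Both summands are two-dimensional, and $\fc$ is Abelian and acts on $\fv\cong\Cl$ by complex scalars. Choose $e\in\fc\setminus\fk$ acting by a real scalar $r$, and let $w\in\fc$ be the bracket of a basis of $\fv$. Then $0=[e,w]=2rw$. For $r\neq0$, the algebra $\fv+\Rl e$ would be of class B. So $r=0$ and $e$ is central. If $w\notin\Rl e$, then $\fg$ is $\mathfrak{sl}(2,\Rl)\oplus\Rl$ or $\mathfrak{so}(3)\oplus\Rl$. The former contains a class B algebra. In the latter, each two-dimensional Abelian subalgebra is conjugate to $\fc\supset\fk$, so there is no Killing plane. Hence $w\in\Rl e$. Then $\fg$ is unimodular, and $\fn=\fv+\Rl e$ is a nilpotent ideal complementary to $\fk$, thus transitive. An element outside $\fn$ is conjugate under $\exp\fv$ to an element of $\fc\setminus\Rl e$, whose centralizer is $\fc$. It therefore lies in no Killing plane, and the claim is proved.

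In all cases, each Killing plane $\fa$ is an ideal in a transitive subalgebra, namely $\fg$ or $\fn$. An isometry normalizing $\fa$ is thus a product $h_1k$, where $h_1$ lies in the connected group of that subalgebra and $k$ fixes a point. On $\fa$, the first factor has determinant one because there is no class B subalgebra, and the second has determinant $\pm1$ because stabilizers are compact. This gives (G1), and the same decomposition shows that $G$ is unimodular. If $\fa\neq\fb$, the connected group of $\fn$ is $\exp\fb\cdot\exp\fa$, so each $\fa$-orbit in $\Sigma$ meets each $\fb$-orbit. By Lemma \ref{lemma:geometry} c), each $\fa$-wedge then meets each $\fb$-wedge. As the $\fb$-wedges are closed under causal complements, (G2) follows. So a), b) and c) all hold.
\end{proof}

\subsection{Concrete examples}\label{sec:examples}

Proposition \ref{prop:cosmological} gives a coherent edge warping on the flat Friedmann--Robertson--Walker (FRW) spacetimes with $\fg=\mathfrak{e}(3)$. It also gives one on the admissible cosmologies whose algebra $\fg$ has Bianchi type I, II, VI$_0$ or VII$_0$. On the other hand, consider the open FRW metric
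\begin{align}\label{openFRW}
 ds^2=dt^2-a(t)^2\left[dx^2+e^{2x}(dy^2+dz^2)\right]
\end{align}
on $\Rl^4$, which is of the form listed in \cite[Prop.~2.10]{DLM11}. The isometry
\begin{align}\label{scaling}
 h(t,x,y,z)=(t,x+c,e^{-c}y,e^{-c}z)\,,\qquad c\neq0\,,
\end{align}
multiplies $\partial_y\wedge\partial_z$ by $e^{-2c}$, so (G1) fails. Moreover, two disjoint horoballs in a time slice generate wedges $W_1\subset W_2'$ of different Killing planes, so (G2) fails as well. These two properties are asserted for all admissible spacetimes in Lemma 2.2 and Proposition 2.9 of \cite{DLM11}. The proof of the former applies only when $h$ maps an edge onto itself. Dilations violate (G1) in the same way on the flat de Sitter patch.

Coherent warpings also exist outside the admissible class. Let an Abelian isometry group with generators $\xi_1,\xi_2$ act on the Cauchy surfaces of $M=\Rl\times\Sigma$, with timelike lines $\Rl\times\{q\}$. Suppose that the orbit space of $\Sigma$ is an interval with coordinate $x$, where now endpoints are allowed. The domains of dependence of $\{t=t_0,\ \pm(x-x_0)>0\}$, for interior $x_0$, project onto $\{\pm(x-x_0)>0\}\subset\Sigma$. So inclusions only occur between regions of equal sign, and $Q_W=\pm\xi_1\wedge\xi_2$ is coherent for this group. This covers Einstein--Rosen waves and Gowdy universes on $S^3$ and $S^1\times S^2$. Similarly, $\pm\partial_t\wedge\partial_\phi$ is coherent, for the group generated by these two fields, on the pair of exterior regions of the Kerr--Kruskal spacetime.

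If the orbit space is a circle, any two arcs in it are linked by a chain of inclusions, and coherence forces $Q_W=Q_{W'}=0$. The same conclusion holds for spherical edges in de Sitter space or in closed FRW universes, with the full group $G$. There $\ran Q_W$ would be an Abelian ideal of the stabilizer algebra $\Rl\oplus\mathfrak{so}(3)$ or $\mathfrak{so}(3)$, and so have dimension at most one.

\section{Warped quantum field theories}\label{sec:qft}

We start from an isotonous net of unital $C^*$-algebras $\fF(O)$ on a Hilbert space $\Hil$, indexed by the open sets of $M$, and put $\fF=\fF(M)$. An element of $\fF(O)$ is called {\em local} if it lies in some $\fF(O_0)$ with $\overline{O_0}\subset O$ compact. The local elements are assumed to be norm dense in $\fF(O)$.

Further, there is a strongly continuous unitary representation $U$ of $G$ such that $\alpha_h=\operatorname{Ad}U(h)$ is pointwise norm continuous on $\fF$ and $\alpha_h(\fF(O))=\fF(hO)$. For spinor fields, $G$ is replaced by its double cover. The Bose/Fermi grading is implemented by a selfadjoint unitary $V$ which commutes with $U$ and normalizes each $\fF(O)$. With $Z=(1-iV)/\sqrt2$, twisted locality means that $Z\fF(O)Z^*$ commutes with $\fF(O')$. The even part of $\fF(O)$ is denoted $\fA(O)$, and $\fA=\fA(M)$. No invariant vector is assumed unless this is stated.

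\subsection{Deformations of nets}

Let $\ft\cong\Rl^n$ be an Abelian subalgebra of $\fg$. For $s\in\ft$ we write $U(s)=e^{isP}$ and $\tau_s=\operatorname{Ad}U(s)$, and we put $\delta_j=i[P_j,\,\cdot\,]$. A bounded operator $A$ is {\em smooth} if $s\mapsto\tau_s(A)$ is smooth in norm. The smooth operators form a Fr\'echet algebra, and \eqref{warp} defines $A_Q$ for $Q\in\Lambda^2\ft$. The result does not depend on the choice of basis or of $\ft\supset\ran Q$. We use the Fourier transform $\hat a(y)=(2\pi)^{-n}\int dp\,e^{-ipy}a(p)$.

\begin{lemma}\label{lemma:BLS}{\bf \cite[Sect.~2]{BLS11}}
Let $A,B$ be smooth and $Q,R\in\Lambda^2\ft$.
\begin{enumerate}
\item $A_Q$ is bounded and smooth, $(A_Q)^*=(A^*)_Q$, and $(A_Q)_R=A_{Q+R}$. If $A$ is $\tau$-invariant, then $A_Q=A$.
\item $A_QB_Q=C_Q$ for a smooth $C$ in the closed span of the products $\tau_s(A)\tau_{s'}(B)$.
\item If $[\tau_s(A),B]=0$ for all $s$, then $[A_Q,B_{-Q}]=0$.
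\item $\alpha_h(A_Q)=\alpha_h(A)_{h_*Q}$ for $h\in G$, and $YA_QY^*=(YAY^*)_Q$ for unitaries $Y$ commuting with $U(\ft)$.
\item For $g\in C_0^\infty(\Rl^n)$ and $a(p)=g(p)\tau_{Qp}(A)$,
\begin{align}\label{spectral}
 A_Q\,g(P)=\int dy\,\hat a(y)U(y)\,,\qquad g(P)A_Q=\int dy\,U(y)\hat a(y)\,.
\end{align}
\end{enumerate}
\end{lemma}

Part e) is the representation of $A_Q$ as a right and as a left spectral integral of $\tau_{Qp}(A)$. Together with the closed graph theorem, it shows that $A\mapsto A_Q$ is continuous in the Fr\'echet topology.

Let $\fB$ be a $\tau$-invariant unital $C^*$-algebra on which $\tau$ is pointwise norm continuous. By a) and b), the norm closure $\fB_Q$ of $\{F_Q:F\in\fB\text{ smooth}\}$ is a $C^*$-algebra. A {\em mollification} of an operator $X$ is $\phi*X=\int ds\,\phi(s)\tau_s(X)$ with $\phi\in C_0^\infty(\ft)$.

\begin{lemma}\label{lemma:unwarp}
For smooth $X$,
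\begin{gather*}
 X\in\fB_Q\iff X_{-Q}\in\fB\,,\qquad X\in(\fB_Q)'\iff X_Q\in\fB'\,,\\
 X\in(\fB_Q)''\iff X_{-Q}\in\fB''\,.
\end{gather*}
\end{lemma}
\begin{proof}
If $(F_k)_Q\to X$ in norm with smooth $F_k\in\fB$, then $(\phi*F_k)_Q\to\phi*X$ in the Fr\'echet topology. Hence $\phi*X_{-Q}=\lim\phi*F_k\in\fB$, and so $X_{-Q}\in\fB$. The converse is clear.

If $\cS$ is a $\tau$-invariant set of smooth operators, Lemma \ref{lemma:BLS} a) and c) show that $X$ commutes with $\cS_Q$ if and only if $X_Q$ commutes with $\cS$. Taking for $\cS$ the smooth part of $\fB$ gives the second equivalence. Taking the smooth part of $\fB'$, and $-Q$ in place of $Q$, gives the third, because the smooth part of $(\fB_Q)'$ is weakly dense.
\end{proof}

Given a warping $(Q_W)$ and $\la\in\Rl$, we define the deformed wedge algebras by
\begin{align}
 \fF(W)_\la:=\fF(W)_{\la Q_W}\,,\qquad W\in\W\,,
\end{align}
with smoothness referring to $\ft=\ran Q_W$.

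For the converse part of the next theorem, the net has to detect the Killing fields. Let $\delta_j$ be the derivations belonging to a basis of $\fg$. We call the net {\em faithful} if for every real matrix $T\neq0$ and all non-empty open $O_1\subset O_2'$, there are $G$-smooth local elements $A\in\fA(O_1)$, $B\in\fA(O_2)$ with
\begin{align}\label{faithful}
 \sum\nolimits_{j,k}T^{jk}\,\delta_j(A)\,\delta_k(B)\neq0\,.
\end{align}
This is a property of the algebras and not of their representation. It is verified for the Dirac field in Section \ref{sec:models}.

\begin{theorem}\label{thm:net}{\bf (Existence of the deformed net)}\\
Let $(Q_W)$ be a warping on an arbitrary spacetime.
\begin{enumerate}
\item If the warping is coherent, then for each $\la$ the nets $W\mapsto\fF(W)_\la$ and $W\mapsto\fF(W)_\la''$ are isotonous, $G$-covariant and twisted local. If $\fF(W)'=Z\fF(W')''Z^*$, then also $\fF(W)_\la'=Z\fF(W')_\la''Z^*$.
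\item Let the undeformed net be faithful. If $W\mapsto\fF(W)_\la$ or $W\mapsto\fF(W)_\la''$ is isotonous, $G$-covariant and twisted local for a sequence of non-zero $\la\to0$, then the warping is coherent.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Isotony follows from the third condition in \eqref{coherent}, and covariance from the first one and Lemma \ref{lemma:BLS} d). Twisted locality follows from the second one and Lemma \ref{lemma:BLS} c), d). These properties pass to the weak closures. If twisted duality holds for the undeformed net, then $\fF(W)_\la'$ and $Z\fF(W')_\la''Z^*$ have the same smooth elements by Lemma \ref{lemma:unwarp}, and therefore coincide.

b) We first differentiate in $\la$. Formula \eqref{spectral} extends by approximation to $g(p)=(1+|p|^2)^{-N}$ with $N$ large. For this $g$, the map $\la\mapsto g(p)\tau_{\la Qp}(A)$ is differentiable with respect to the $L^1$-norms of all $p$-derivatives of order at most $n+1$. These norms dominate the $L^1$-norm of the Fourier transform. Since every $G$-smooth vector $\Psi$ is in the range of $g(P)$, we obtain for $G$-smooth $A$
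\begin{align*}
 A_{\la Q}\Psi=A\Psi+\la\dot A\Psi+o(\la)\,,\qquad \dot A=\sum\nolimits_{j,k}Q^{jk}\delta_j(A)P_k\,.
\end{align*}
The expression for $\dot A$ is valid in any basis of $\fg$.

Now let $W_1\subset W_2'$, and let $Q,R$ be bivectors with Abelian ranges. The two ranges need not commute with each other. Suppose that $[A_{\la Q},B_{\la R}]=0$ along the given sequence, for all $G$-smooth local $A\in\fA(W_1)$, $B\in\fA(W_2)$. For $G$-smooth vectors $\Phi,\Psi$, the first order term of
\begin{align*}
 \langle(A^*)_{\la Q}\Phi,B_{\la R}\Psi\rangle-\langle(B^*)_{\la R}\Phi,A_{\la Q}\Psi\rangle
\end{align*}
then vanishes. As $A$ and its derivatives commute with $B$ and its derivatives, this gives
\begin{align*}
 0=[\dot A,B]+[A,\dot B]=-i\sum\nolimits_{j,k}(Q+R)^{jk}\,\delta_j(A)\,\delta_k(B)\,.
\end{align*}
By faithfulness, $Q=-R$.

If $W\subset\Wti$, isotony and twisted locality allow us to apply this to the pair $W,\Wti'$. We get $Q_W=-Q_{\Wti'}$, which contains the second and third condition in \eqref{coherent}. By covariance, the argument also applies to $\alpha_h(\fF(W)_\la)=\fF(hW)_{\la h_*Q_W}$ and $\fF(hW')_\la$. Hence $h_*Q_W=-Q_{hW'}=Q_{hW}$.
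\end{proof}

\begin{corollary}\label{cor:admissible}
Consider a faithful net on an admissible spacetime. There is an edge warping for which $\fF_\la$ is isotonous, covariant and twisted local for all $\la$ if and only if {\rm(G1)} and {\rm(G2)} hold. For a cosmological spacetime, this is the case if and only if $G$ is unimodular and $\fg$ has no subalgebra of Bianchi class B.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:net} with Propositions \ref{prop:criterion} and \ref{prop:cosmological}.
\end{proof}

\subsection{Local algebras and inequivalence}\label{sec:local}

We now study the local algebras $\fF(O)_\la=\bigcap_{W\supset O}\fF(W)_\la$ of \cite{DLM11}, and the corresponding intersections of weak closures. For a smooth, compactly supported, operator-valued function $K(q,p)$ on $\Rl^n\times\Rl^n$, put
\begin{align*}
 \cI(K)=\int dx\,dy\;U(x)\hat K(x,y)U(y)\,.
\end{align*}
By \eqref{spectral}, we have for $g,\tilde g\in C_0^\infty(\Rl^n)$
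\begin{align}\label{product}
 \tilde g(P)A_QB_R\,g(P)=\cI\big(\tilde g(q)g(p)\,\tau_{Qq}(A)\,\tau_{Rp}(B)\big)\,.
\end{align}

\begin{lemma}\label{lemma:asymptotic}
Let $\fa$ be a Killing plane with non-compact edges, $Q\in\Lambda^2\fa$ and $X\in\fF_Q$, and let $A\in\fA$ be local and smooth. Then $[X,\tau_s(A_{-Q})]\to0$ strongly as $s\to\infty$ in $\fa/L$.
\end{lemma}
\begin{proof}
Mollifications of local elements are Fr\'echet dense in the smooth part of $\fF$. So we may assume that $X=F_Q$ with $F$ local and smooth. Denote the commutator by $C_s$.

If $K$ is a smooth function with values in the Fr\'echet algebra of smooth operators, partial integration gives $\cI(\delta_jK)=\cI(i(q_j-p_j)K)$. Since $(q-p)\cdot Q(q-p)=0$, the derivative of $u\mapsto\cI(\tau_{uQ(q-p)}K)$ vanishes. Hence $\cI(K)=\cI(\tau_{Q(q-p)}K)$. Applying this to the second term of the commutator, we find from \eqref{product}
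\begin{align*}
 \tilde g(P)\,C_s\,g(P)=\cI\big(\tilde g(q)g(p)\,[\tau_{Qq}(F),\tau_{s-Qp}(A)]\big)\,.
\end{align*}
This vanishes for large $s\in\fa/L$, by locality and Lemma \ref{lemma:geometry} b). The operators $C_s$ and $\delta_j(C_s)$ are bounded uniformly in $s$, and hence so are the $P_jC_sg(P)$. Thus $\|(1-\tilde g(P))C_sg(P)\|$ is uniformly small if $0\leq\tilde g\leq1$ and $\tilde g=1$ on a large ball. It follows that $\|C_sg(P)\|\to0$ for each $g$, which proves the claim.
\end{proof}

Next we introduce means, a standard tool for asymptotically Abelian systems \cite[Sect.~4.3]{BR87}. Fix balls $\mathcal{B}_k\subset\ft$ with arbitrary centres and radii tending to infinity, and put
\begin{align*}
 m(X)=\lim_k\frac1{|\mathcal{B}_k|}\int_{\mathcal{B}_k}ds\,\tau_s(X)\,,
\end{align*}
where the limit is taken weakly along a free ultrafilter. The map $m$ is positive and unital, and $m\circ\tau_s=m$. It takes values in $U(\ft)'$ and is a bimodule map over this algebra. For a closed subgroup $L\subset\ft$, let $L^\perp=\{y:y\cdot L\subset2\pi\Zl\}$. The following lemma is the key step.

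\begin{lemma}\label{lemma:key}
Let $\cS_1,\cS_2$ be $\tau$-invariant sets of smooth operators such that the functions
\begin{align*}
 f_{AB}(x)=m(A\,\tau_x(B))\,,\qquad A\in\cS_1,\ B\in\cS_2,\ x\in\ft\,,
\end{align*}
take values in a commutative unital $C^*$-algebra $\fZ\subset U(\ft)'$. Assume that, for each character $z$ of $\fZ$, every common period of the functions $z\circ f_{AB}$ lies in $L$. Then, for $Q,R\in\Lambda^2\ft$, the von Neumann algebra generated by $\fZ$ and the operators $m(A_QB_R)$ contains $U(s)$ for all $s\in(R-Q)L^\perp$.
\end{lemma}
\begin{proof}
Put $D=R-Q$, and let $\fN$ be the $C^*$-algebra generated by $\fZ$ and the $m(A_QB_R)$. It leaves invariant the spectral subspace $\Hil_r$ on which $|P|\leq r$. Let $\fD_r$ be the commutative $C^*$-algebra generated by $\fZ$ and the $P_j$ on $\Hil_r$. A character $\chi$ of $\fD_r$ is determined by a character $z$ of $\fZ$ and the point $p=\chi(P)$, where $|p|\leq r$.

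Choose $g=\tilde g$ equal to one on this ball, and apply $m$ to \eqref{product}. On $\Hil_r$ we obtain
\begin{align*}
 m(A_QB_R)=\cI\big(g(q)g(p)\,f_{AB}(Rp-Qq)\big)\in\fD_r\,.
\end{align*}
By Fourier inversion,
\begin{align}\label{mean}
 \chi\big(m(A_QB_R)\big)=z\big(f_{AB}(Dp)\big)\,.
\end{align}
Suppose that two characters $(z,p)$ and $(z',p')$ agree on $\fN|_{\Hil_r}$. Then $z=z'$. Replacing $B$ by its translates in \eqref{mean}, we see that $D(p-p')$ is a common period of the $z\circ f_{AB}$, and so lies in $L$. Hence the two characters agree on $U(Dy)=e^{-iy\cdot DP}$ for each $y\in L^\perp$.

By the Stone--Weierstrass theorem, $U(Dy)|_{\Hil_r}$ belongs to $\fN|_{\Hil_r}$. It lifts to a contraction $N_r\in\fN$, and $N_r\to U(Dy)$ strongly as $r\to\infty$.
\end{proof}

To apply the lemma we need two observations. The first is that
\begin{align}\label{centre}
 \fF''\cap(Z\fF Z^*)'\subset\fF''\cap\fF'\,.
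\end{align}
Indeed, the left side is invariant under the grading, and its even elements commute with $Z$. An odd element $X$ of it commutes with $ZX^*Z^*=-iVX^*$, which gives $XX^*+X^*X=0$ and thus $X=0$.

All means used below move any compact set spacelike to any other, except on a fraction of $\mathcal{B}_k$ tending to zero. By \eqref{centre}, $m(\fF)$ is then contained in the $\tau$-invariant part of the centre of $\fF''$. We take this algebra as $\fZ$. It commutes with every $\fF_Q$, $Q\in\Lambda^2\ft$. For a Killing plane with non-compact edges we use balls centred at zero, which have the required property by Lemma \ref{lemma:geometry} b).

The second observation concerns the periods. It uses the following non-commutativity assumption.
\begin{itemize}
\item[(N)] No algebra $\fA(O)$, $O\neq\emptyset$, has a one-dimensional representation.
\end{itemize}
Suppose that $\ft$ preserves a spacelike Cauchy surface, and let $L$ be the kernel of its action on $M$. Take $\cS_1=\cS_2$ to be the set of smooth local elements of $\fA$. {\em Under {\rm(N)}, the hypothesis of Lemma \ref{lemma:key} on periods holds.} To see this, let $x$ be a common period, and let $\pi$ be the GNS representation of the invariant state $z\circ m$ on $\fA$. The unitary implementing $\tau_x$ in this representation is the identity, so $\pi\circ\tau_x=\pi$. If $x\notin L$, then $\varphi_x$ moves some point of the Cauchy surface, and a small neighbourhood $O$ of this point is spacelike to $\varphi_xO$. So $\pi(\fA(O))=\pi(\fA(\varphi_xO))$ is Abelian, contrary to (N).

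\begin{proposition}\label{prop:disjoint}
Let $\fa$ be a Killing plane with non-compact edges. Assume {\rm(N)} and that the $C^*$-algebra $\fF$ has trivial centre. Then $\fF_Q\cap\fF_R=\Cl1$ for all $Q\neq R$ in $\Lambda^2\fa$.
\end{proposition}
\begin{proof}
The intersection is $\tau$-invariant, so it suffices to consider a smooth element $X$ of it. For smooth local $A,B\in\fA$, the operators
\begin{align*}
 [X,\tau_s(A_{-Q}B_{-R})]=[X,\tau_s(A_{-Q})]\,\tau_s(B_{-R})+\tau_s(A_{-Q})\,[X,\tau_s(B_{-R})]
\end{align*}
tend to zero weakly as $s\to\infty$ in $\fa/L$. This follows from Lemma \ref{lemma:asymptotic}, applied to the adjoint of the first commutator on the right and to the second one. So $X$ commutes with $m(A_{-Q}B_{-R})$ and with $\fZ$. By Lemma \ref{lemma:key}, it is invariant under $(Q-R)L^\perp$.

This group contains an element $v$ with $kv\to\infty$ in $\fa/L$. Indeed, it is all of $\fa$ if $L=0$, and it has the form $c\,\Zl e_1+\Rl e_2$, $c\neq0$, if $L=\Zl e_2$. Now $F=X_{-Q}$ lies in $\fF$ by Lemma \ref{lemma:unwarp}, and $F=\tau_{kv}(F)$ for all $k$. Approximating $F$ in norm by local elements and using Lemma \ref{lemma:geometry} b), we see that $F$ commutes with $Z\fF Z^*$. By \eqref{centre} it is central. Hence $F$ and $X=F_Q$ are scalars.
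\end{proof}

In particular, on the spacetime \eqref{openFRW} the construction of \cite{DLM11} fails for such nets at every single $\la\neq0$. With $Q=\partial_y\wedge\partial_z$, the isometry \eqref{scaling} maps $\fF(W)_{\la Q}$ onto $\fF(hW)_{e^{-2c}\la Q}$. This algebra has only the scalars in common with the algebra $\fF(hW)_{\la Q}$ prescribed there.

\begin{theorem}\label{thm:local}{\bf (Absence of local observables)}\\
Consider a coherent edge warping on an admissible spacetime, and let $\la\neq0$. In a) and b), let $W_1$ be a right and $W_2$ a left wedge of a Killing plane $\fa$ with non-compact edges.
\begin{enumerate}
\item If {\rm(N)} holds and $\fF$ has trivial centre, then $\fF(W_1)_\la\cap\fF(W_2)_\la=\Cl1$.
\item Suppose that $\fF''$ is a factor, that no $\fA(O)$, $O\neq\emptyset$, is Abelian, and that some unit vector $\Om$ is invariant under $U(\fa)$ and $V$ and cyclic for the undeformed algebras of all $\fa$-wedges. Then $\fF(W_1)_\la''\cap\fF(W_2)_\la''=\Cl1$.
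\item Suppose that {\rm(N)} holds, and that $M=\Rl\times\Rl^3$ with spacelike Cauchy surfaces $\{t\}\times\Rl^3$ and isometric translations $\ft=\Rl^3$. Let $W_j$ be wedges of Killing planes $\fa_j\subset\ft$. If $\fa_1\cap\fa_2\cap\fa_3=0$, then $\bigcap_{j=1}^3\fF(W_j)_\la''$ lies in the centre of $\fF''$. If $\fF''$ is a factor and $\fa_1\neq\fa_2$, then $\fF(W_1)_\la''\cap\fF(W_2)_\la''=\Cl1$.
\end{enumerate}
In each case, every relatively compact region is contained in the intersection of such wedges.
\end{theorem}
\begin{proof}
The last sentence follows from Lemma \ref{lemma:geometry} a). Put $Q_j=\la Q_{W_j}$.

a) Here $Q_2=-Q_1\neq0$, so Proposition \ref{prop:disjoint} applies.

b) Let $\cS_j$ be the set of smooth local elements of $\fA(W_j')$. Now $\fZ=\Cl1$ and $f_{AB}(x)=\langle A^*\Om,U(x)B\Om\rangle$. Each $\cS_j\Om$ is dense in the even subspace of $\Hil$, so $U(x)$ is the identity on this subspace if $x$ is a common period. By twisted locality, $\Om$ is separating for $\fF(W)''$ for every $\fa$-wedge $W$. Hence $\tau_x$ fixes all even local elements. As before, $x\notin L$ would make some $\fA(O)$ Abelian. So Lemma \ref{lemma:key} applies.

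Let $X$ be a smooth element of the intersection. It commutes with all $A_{-Q_1}B_{-Q_2}$, $A\in\cS_1$, $B\in\cS_2$, and hence with their means. As in the previous proof, it is therefore invariant under some $v$ with $kv\to\infty$ in $\fa/L$. The same holds for $F=X_{-Q_1}\in\fF(W_1)''$. By \eqref{centre}, all weak limit points of $\tau_{kv}(C)$, $C\in\fF$, are scalars, so $U(kv)$ converges weakly to the projection onto $\Cl\Om$. Thus $F\Om\in\Cl\Om$. Since $\Om$ is separating, $F$ and $X$ are scalars.

c) Let $\fa_1\neq\fa_2$ and $X\in\fF(W_1)_\la''\cap\fF(W_2)_\la''$. Let $\ell_j$ be a linear form on $\ft$ with kernel $\fa_j$, positive on the side of $W_j$. Choose balls $\mathcal{B}_k$ on which $\ell_1$ and $\ell_2$ tend uniformly to $-\infty$. By Lemma \ref{lemma:geometry} a), for large $k$ they move any compact set into $W_1'\cap W_2'$, and spacelike to any other given compact set. So for smooth local $A,B\in\fA$, the operator $X$ commutes with $\tau_s(A_{-Q_1}B_{-Q_2})$ for $s\in\mathcal{B}_k$ and $k$ large. By Lemma \ref{lemma:key} with $L=0$, $X$ is invariant under $\ran(Q_1-Q_2)$.

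This space is not contained in $\fa_1$, because $Q_2\notin\Lambda^2\fa_1$. It therefore contains translations which move any local $F\in\fF$ into $\fF(W_1')$. Hence $X$ commutes with $(Z\fF Z^*)_{-Q_1}$. By Lemma \ref{lemma:unwarp} and \eqref{centre}, each mollification of $X$ along $\fa_1$ has the form $C_{Q_1}$ with $C$ central in $\fF''$. For a factor, it follows that $X$ is a scalar.

If $\fa_1\cap\fa_2\cap\fa_3=0$, then $Q_1,Q_2,Q_3$ are linearly independent, so the planes $\ran(Q_1-Q_2)$ and $\ran(Q_1-Q_3)$ span $\ft$. An element $X$ of the triple intersection is thus invariant under $\ft$, and $X=X_{-Q_1}$ is central.
\end{proof}

\begin{corollary}\label{cor:inequivalence}{\bf (Inequivalence)}\\
Let $\la\neq\mu$. Under the assumptions of Theorem \ref{thm:local} a), no unitary $Y$ commuting with $U(G_0)$ satisfies $Y\fF(W)_\la Y^*=\fF(W)_\mu$ for all $W\in\W$. Under those of b) or c), the same holds for the weak closures. For $\mu=0$, it is not necessary to assume that $Y$ commutes with $U(G_0)$.
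\end{corollary}
\begin{proof}
Let $\mu=0$, and take overlapping wedges as in the theorem. The intersection of their deformed algebras is Abelian, while that of their undeformed algebras is not. So $Y$ cannot exist. For general $\mu$, warp the smooth elements of both sides by $-\mu Q_W$. By Lemma \ref{lemma:BLS} d) and Lemma \ref{lemma:unwarp}, $Y$ then intertwines the nets with parameters $\la-\mu$ and $0$.
\end{proof}

\subsection{The Dirac field and other models}\label{sec:models}

We take the Dirac field in the form used in \cite[Sect.~3.2]{DLM11}, with a spin structure to which $G$ lifts. Its algebra is the self-dual CAR algebra \cite{Ara71} over the solution space $\K$, with $B(f)^*=B(\Gamma f)$ and $\{B(f)^*,B(g)\}=\langle f,g\rangle$. The algebra $\fF(O)$ is generated by the $B(f)$ with $f$ in the subspace $\K(O)$ coming from test sections supported in $O$.

\begin{proposition}\label{prop:dirac}
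Consider the Dirac field on an admissible spacetime, in any covariant representation.
\begin{enumerate}
\item It has an edge warping which yields an isotonous, covariant, twisted local net for all $\la$ if and only if {\rm(G1)} and {\rm(G2)} hold.
\item In this case, let $\la\neq0$ and let $O\neq\emptyset$ be open and relatively compact. Then $\fF(O)_\la=\Cl1$ if and only if the edges are non-compact.
\end{enumerate}
\end{proposition}
\begin{proof}
a) By Corollary \ref{cor:admissible}, we have to check faithfulness. For $O_1\subset O_2'$ the spaces $\K(O_1)$ and $\K(O_2)$ are orthogonal, so multiplication is injective on the algebraic tensor product $\fA(O_1)\otimes\fA(O_2)$. It therefore suffices to show that no non-zero $\eta\in\fg$ annihilates all $B(f)B(g)$ with $f,g\in\K(O)$.

If it did, the Lie derivative $\mathcal{L}_\eta$ would satisfy $\mathcal{L}_\eta f\wedge g+f\wedge\mathcal{L}_\eta g=0$. As $\dim\K(O)\geq3$, this forces $\mathcal{L}_\eta=0$ on $\K(O)$. By duality, $\mathcal{L}_\eta\psi$ then vanishes on $O$ for every solution $\psi$. Pick $p\in O$ with $\eta(p)\neq0$, a null covector $k$ at $p$ with $k(\eta)\neq0$, and a spinor $u\neq0$ with $\gamma(k)u=0$. By solving a Cauchy problem on a surface through $p$, we obtain a solution with $\psi(p)=0$ and $\nabla\psi(p)=k\otimes u$. Then $\mathcal{L}_\eta\psi(p)=k(\eta)u\neq0$, a contradiction.

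b) The CAR algebra is simple. Three orthogonal $\Gamma$-real vectors $f_j\in\K(O)$ give invertible, anticommuting even elements $B(f_1)B(f_2)$ and $B(f_2)B(f_3)$, so (N) holds. For non-compact edges, Theorem \ref{thm:local} a) now applies.

Suppose that $\fa$ has compact edges, and let $\fb$ be any Killing plane. By Lemma \ref{lemma:geometry} a), an edge of $\fa$ is spacelike to some $\fb$-wedge. This wedge is connected and so lies in an $\fa$-wedge. By (G2), $\fa$ is thus the only Killing plane. Consequently the average of any $A\in\fA(O)$ over the torus $\fa/L$ lies in $\fF(W)$ for all $W\supset O$. Being invariant, it is unchanged by warping and belongs to $\fF(O)_\la$. Take $A=B(f)B(f)^*$ with $f\in\K(O)$ a non-zero vector in the spinor summand of $\K$. The commutator of the average with $B(f)$ is $B(Tf)$, where $T$ is the average of $|f\rangle\langle f|$. Since $\langle f,Tf\rangle>0$, the average is not a scalar.
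\end{proof}

Two further examples show that the other hypotheses of Theorem \ref{thm:local} cannot simply be dropped. First, let $\fF(O)$ consist of the scalars plus the compact operators on $L^2(O)\subset\Hil=L^2(M)$. This is a local net with trivial centre which violates (N). By \eqref{spectral} and Fr\'echet continuity, warping preserves the smooth compact operators on $L^2(W)$, so that $\fF(W)_\la=\fF(W)$.

Second, part a) does not extend to the weak closures in all representations. Consider
\begin{align*}
 ds^2=dt^2-dx^2-e^{2x}dy^2-e^{-2x}dz^2\,.
\end{align*}
The algebra $\fg$ is the sum of $\Rl\partial_t$ and a Bianchi VI$_0$ algebra. The fields $\partial_y+\varepsilon\partial_t$ and $\partial_z+\varepsilon\partial_t$ are somewhere timelike for $\varepsilon\neq0$, so $\partial_y,\partial_z$ span the only Killing plane. Let $\pm Q$ be a coherent edge warping. Let $\fF(O)$ be the CAR algebra over $L^2$ of the spatial projection of $O$, in its Fock representation, with trivial time translations. This net is irreducible and satisfies (N). On each $n$-particle space put
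\begin{align*}
 Y=\exp\Big(i\la\sum\nolimits_{j<k}\operatorname{sgn}(x_j-x_k)\;p_j\cdot Qp_k\Big)\,,
\end{align*}
where the $p_j$ are the momenta along the edges. For the right wedge $W$ at $(t_0,x_0)$, Fock space factorizes as $\Hil_+\otimes\Hil_-$ with $\fF(W)''=\mathcal{B}(\Hil_+)\otimes1$. In this factorization $Y=S\,(Y_+\otimes Y_-)$ with $S=e^{i\la P_+\cdot QP_-}$, and $(A\otimes1)_{\la Q}=S(A_{\la Q}\otimes1)S^*$. Hence $Y\fF(W)''Y^*=\fF(W)_\la''$, and likewise for left wedges. So the weakly closed deformed net is unitarily equivalent to the undeformed one.

Finally we return to Minkowski space, where the spectrum condition permits warping by timelike translations as well. Let $O\mapsto\cR(O)$ be a local, Poincar\'e covariant net of von Neumann algebras on $\Rl^d$, with positive energy and a unique vacuum $\Om$, on a Hilbert space of dimension greater than one. We assume that each wedge algebra is generated by double cone algebras and has $\Om$ as a cyclic vector.

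The Buchholz--Lechner--Summers deformation assigns to the wedge $\{x^1>|x^0|\}$ the bivector $Q=\kappa\,e_0\wedge e_1+\kappa'\,e_2\wedge e_3$. Here the sign of $\kappa$ is fixed by the spectrum condition, and $\kappa'=0$ unless $d=4$. The other $Q_W$ are defined by covariance. By \cite[Thm.~4.2]{BLS11}, the algebras
\begin{align*}
 \cR_Q(W)=\{A_{Q_W}:A\in\cR(W)\text{ smooth}\}''
\end{align*}
form a covariant wedge-local net and have $\Om$ as a cyclic and separating vector. For the free massive scalar field, this is the Grosse--Lechner model.

\begin{theorem}\label{thm:minkowski}
Let $d\geq3$ and $Q\neq0$. Then $\bigcap_{W\supset O}\cR_Q(W)=\Cl1$ for every double cone and every spacelike cone $O$.
\end{theorem}
\begin{proof}
After a Poincar\'e transformation, $O$ lies in $W_1=\{x^1>|x^0|\}$ and in the image $W_2$ of $W_1$ under a small rotation of the $x^1x^2$-plane. The corresponding bivectors $Q_1,Q_2$ are different. Pick $v$ in the open cone $W_1'\cap W_2'$, and let $\mathcal{B}_k\subset\ft=\Rl^d$ have centre $k^2v$ and radius $k$. For large $k$, these balls move any compact set into $W_1'\cap W_2'$, and spacelike to any other given compact set.

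Let $\cS_1=\cS_2$ consist of the smooth elements of all double cone algebras. The vacuum representation is irreducible, so $f_{AB}(x)=\langle A^*\Om,U(x)B\Om\rangle\,1$. The common periods form the kernel of $U|_{\Rl^d}$. This is a proper, closed, Lorentz invariant subgroup, hence zero.

Let $X\in\cR_Q(W_1)\cap\cR_Q(W_2)$. By wedge-locality, $X$ commutes with all $m(A_{-Q_1}B_{-Q_2})$. By Lemma \ref{lemma:key}, it is invariant under $\ran(Q_1-Q_2)$. This space has dimension at least two, so it contains a spacelike direction. The cluster property gives $X\Om\in\Cl\Om$, and $X$ is a scalar because $\Om$ is separating.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For the Dirac field on admissible spacetimes, both questions of the introduction now have complete answers which do not depend on the representation. The deformed net exists exactly under (G1) and (G2), and its local $C^*$-algebras are trivial exactly when the edges are non-compact. The proofs use only faithfulness, property (N) and triviality of the centre, apart from the example which shows non-triviality for compact edges.

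Three problems are not settled here. For weak closures in arbitrary representations, we proved triviality modulo the centre on Bianchi I spacetimes and gave a counterexample on a spacetime with a single Killing plane. Bianchi II spacetimes have several Killing planes which do not commute, and there the weak closures are only covered by Theorem \ref{thm:local} b). Next, our method says nothing about the Grosse--Lechner model in $d=2$, where two wedges with different deformation parameters have no common direction to spacelike infinity in their causal complements. Finally, the obstructions of Section \ref{sec:geometry} concern warped convolutions by isometries. They leave open whether class B cosmologies carry covariant wedge-local deformations of another kind.

\end{document}
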